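\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mk}[2]{\langle\partial #1,\partial #2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Boundary blow-up points are characteristic]{Boundary blow-up points of
the semilinear\\ wave equation are characteristic}
\author{Claude}
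\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing wave equation $u_{tt}=\Delta u+|u|^{p-1}u$ with the
Dirichlet condition in $C^1$, convex or polyhedral domains of $\R^N$, $N\geq2$.
The power is subconformal, or conformal when $N\leq3$. We prove that the energy
stays bounded in the backward light cone of a boundary point whenever the
solution exists in a wider cone. It follows, for $(N-2)p\leq N$, that every
boundary point of the blow-up graph is characteristic. For odd data in $\R^N$,
this extends a one-dimensional result of Merle--Zaag. It also shows that,
contrary to a published statement, the origin is not an isolated characteristic
point of their pyramidal solution.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Dirichlet problem for the semilinear wave
equation
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
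 &u_{tt}=\Delta u+|u|^{p-1}u &&\mbox{ for }x\in\Omega,\ t>0,\\
 &u=0 &&\mbox{ for }x\in\partial\Omega,\ t>0,\\
 &(u,u_t)=(u_0,u_1) &&\mbox{ for }x\in\Omega,\ t=0,
\end{aligned}
\right.
\end{equation}
where $p>1$, $\Omega$ is a Lipschitz domain in $\R^N$, and the real-valued data
belong locally to $H^1_0\times L^2$. For $(N-2)p\leq N$, the energy method and
the finite speed of propagation give a unique solution on a maximal set
$\{x\in\overline\Omega,\ 0\leq t<T(x)\}$, see \cite{Al95}. Here $T(x)$ is the
supremum of those $T$ for which the solution exists in the backward light cone
$\{(x',t);\,|x'-x|<T-t\}$. Unless it is identically infinite, $T$ is finite and
$1$-Lipschitz, and its graph is the blow-up graph. A point
$x_0\in\overline\Omega$ is called non-characteristic if
\begin{equation}\label{eq:nonchar}
 T(x)\geq T(x_0)-\delta|x-x_0|\quad\mbox{ for all }x\in\overline\Omega
\end{equation}
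with some $0<\delta<1$, and characteristic otherwise. The two kinds of points
carry different singularities, and a basic problem is to decide where each kind
occurs.

For $\Omega=\R^N$, Caffarelli--Friedman \cite{CF86} showed that there are no
characteristic points under certain positivity conditions on the data. Using the
Lyapunov functional of Antonini--Merle \cite{AM01}, Merle--Zaag
\cite{MZ03,MZ05c,MZ05g} determined the blow-up rate at non-characteristic points
for
\[
 1<p\leq p_c:=\frac{N+3}{N-1}.
\]
It is the rate of the ODE $v''=v^p$. In particular, the energy in the light cone
diverges like $(T(x_0)-t)^{-\kappa}$, where $\kappa:=2(p+1)/(p-1)-N\geq1$. The
first characteristic points were found by the same authors in one dimension: if
the data are odd and the solution blows up, then the origin is characteristic
\cite[Proposition 1]{MZ12}. Equivalently, the endpoint is characteristic for the
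Dirichlet problem on the half-line. The proof rests on the classification of the
one-dimensional self-similar profiles \cite{MZ07}, none of which has a zero.

No such classification is available for $N\geq2$. There, characteristic points
have been obtained from one-dimensional and radial solutions \cite{MZ11,MZ12}
and from one special construction in the plane \cite{MZ18}. For general data,
the recent survey \cite[Section 3.5]{Za26} records the rate at
non-characteristic points as the only available result. To our knowledge, the
problem of whether a Dirichlet boundary forces characteristic points has not
been settled even for a half-space, where \cite{MZ18} points to a negative
answer (see Remark \ref{rem:pyramid}). We prove that the answer is positive, for
arbitrary data and without any symmetry of the domain.

Let $\nu$ be the exterior unit normal. We assume at the point
$x_0\in\partial\Omega$ that
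\begin{equation}\label{eq:geom}
 \operatorname*{ess\,liminf}_{\partial\Omega\ni x\to x_0}
 \frac{(x-x_0)\cdot\nu(x)}{|x-x_0|}\geq0.
\end{equation}
This holds at every boundary point of a $C^1$ domain, of a convex domain, and of
a Lipschitz polyhedron, including its reentrant edges and corners. By a solution
in an open set $\cO\subset\R^N\times\R$ we mean a function
$u\in H^1_\loc(\cO)\cap L^{2p}_\loc(\cO)$ which vanishes outside
$\Omega\times\R$ and satisfies the equation in $\cO\cap(\Omega\times\R)$ in the
sense of distributions. If $(N-2)p\leq N$, every finite energy solution belongs
to this class.

\begin{theorem}\label{th:main}
Let $N\geq2$ and $1<p<p_c$, or let $N\in\{2,3\}$ and $p=p_c$. Let $\Omega$ be a
Lipschitz domain and let $x_0\in\partial\Omega$ satisfy \eqref{eq:geom}. If $u$
is a solution in the cone $\{t_0<t<T_0-\delta|x-x_0|\}$ for some $t_0<T_0$ and
$0<\delta<1$, then
\[
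 \limsup_{t\to T_0}\int_{|x-x_0|<T_0-t}\left(u_t^2+|\nabla u|^2\right)dx<\infty.
\]
\end{theorem}

Combining the theorem with the local existence theory, we obtain the following
statements on the blow-up graph. In dimensions two and three they cover all
powers up to and including the conformal ones $p=5$ and $p=3$.

\begin{corollary}\label{cor:char}
Let $N\geq2$, $1<p\leq p_c$ and $(N-2)p\leq N$. If the solution of
\eqref{eq:main} blows up, then every $x_0\in\partial\Omega$ satisfying
\eqref{eq:geom} is characteristic. In particular, all points of $\partial\Omega$
are characteristic when $\Omega$ is $C^1$, convex or a Lipschitz polyhedron.
\end{corollary}

\begin{corollary}\label{cor:odd}
Let $N$ and $p$ be as in Corollary \ref{cor:char} and let $\Omega=\R^N$. If the
data are odd with respect to a hyperplane and the solution blows up, then every
point of that hyperplane is characteristic.
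\end{corollary}

We do not treat $p=p_c$ for $N\geq4$. The Dirichlet condition is essential,
since the ODE solution satisfies the Neumann condition and has a flat blow-up
graph.

\begin{remark}\label{rem:pyramid}
Corollary \ref{cor:odd} contradicts a part of \cite[Theorem 1]{MZ18}, which is
restated in \cite[Theorem 3.7]{Za26}. The solution considered there, for $N=2$
and $p<5$, is odd with respect to both diagonals. It is asserted that the origin
is an isolated characteristic point, and that at nearby points of the diagonals
the solution approaches a genuinely two-dimensional self-similar profile. By
Corollary \ref{cor:odd}, all points of the diagonals are characteristic. Our
argument says nothing against the construction of that solution or its
description at the origin, and we do not attempt to locate the step of
\cite{MZ18} which is at fault. In Remark \ref{rem:direct} we check by a short
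independent computation that no odd profile exists.
\end{remark}

The proof of Theorem \ref{th:main} has to overcome two obstacles. First, the
Lyapunov functional of \cite{AM01} is not monotone in a non-convex domain, so
that not even the blow-up rate is known beforehand. Second, the limit profiles
are not classified, and for $p=p_c$ the dissipation lives on the light cone
only, so that a blow-up limit is not evidently self-similar.

We begin with an upper bound for the energy and for the flux through
$\partial\Omega$. It comes from a single multiplier, which is supported in a
cone wider than the light cone and is coercive up to lower order terms. The
unfavorable part of the boundary term is absorbed by shifting the center of the
multiplier into the domain. A shift of the center is used for the same purpose
by Blatt--Struwe \cite{BS15} and Miura--Takahashi--Zhanpeisov \cite{MTZ25} for
the semilinear heat equation. For other weighted estimates near a
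non-characteristic point, see Alexakis--Shao \cite{AS17}.

We then average the dilation and Lorentz identities over logarithmic time. The
first is the dissipation identity of \cite{AM01,MZ03}. The second shows that the
boundary flux has mean zero, and is a Lorentzian counterpart of the translation
argument of Esteban--Lions \cite{EL82}. Some blow-up limit therefore solves the
equation across the boundary while vanishing on an open cone. For $p<p_c$ it is
zero by elliptic unique continuation. For $p=p_c$ we use logarithmic convexity,
in the manner of Agmon--Nirenberg \cite{AN67}, with the rapidity as the
evolution variable.

Section \ref{sec:rate} contains the upper bound (Proposition \ref{pro:rate}). In
Section \ref{sec:zero} we show that zero is a blow-up limit (Proposition
\ref{pro:zero}). In Section \ref{sec:end} we deduce Theorem \ref{th:main} and
its corollaries.

\section{Upper bound of the energy and the boundary flux}\label{sec:rate}
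Let $u$ be as in Theorem \ref{th:main}. We use the constants
\[
 a:=\frac{2}{p-1},\quad m:=2a+2=a(p+1),\quad
 \kappa=m-N,\quad \alpha:=\frac{\kappa-1}{2}.
\]
Then $\alpha>0$ for $p<p_c$, $\alpha=0$ for $p=p_c$, and
$1/2-1/(p+1)=1/m$. We take $x_0=0$ and, from now on, write $t$ in place of
$T_0-t$. Thus the vertex is at the origin and is approached as $t\downarrow0$.
The function $u_r(x,t):=r^au(rx,rt)$ is a solution for the domain
$r^{-1}\Omega$.

Fix $1<R<1/\delta$. The theorem is local and scale invariant. Hence, after a
rotation, we may assume that $\Omega=\{x_N>\Gamma(x')\}$ with an $M$-Lipschitz
function $\Gamma$, $\Gamma(0)=0$, and that $u$ is a solution in a neighborhood
of $\{0<t\leq4,\ |x|\leq Rt\}$. In particular,
\begin{equation}\label{eq:graph}
 -\nu_N\geq c_0:=(1+M^2)^{-1/2},\qquad
 u=0\ \mbox{ in }\{x_N<-M|x'|\}.
\end{equation}
By the second property, the Poincar\'e inequality holds for $u(\cdot,t)$ in the
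balls $B_t:=\{|x|<t\}$ with a scale invariant constant. We put
$\Sigma:=\partial\Omega\times\R$, $\partial:=(\partial_t,\nabla)$ and
$|\partial u|^2:=u_t^2+|\nabla u|^2$. The aim of this section is the following
estimate.

\begin{proposition}\label{pro:rate}
There exists $C>0$ such that, for $0<\tau\leq2$,
\begin{align}
 &\label{eq:rate}
 \int_{B_\tau}\left(|\partial u|^2+|u|^{p+1}+\frac{u^2}{\tau^2}\right)(x,\tau)\,dx
 \leq C\tau^{-\kappa},\\
 &\label{eq:flux}
 \int_\tau^{2\tau}\int_{\partial\Omega\cap B_t}|\partial_\nu u|^2\,dSdt
 \leq C\tau^{-\kappa}.
\end{align}
\end{proposition}

We first record the multiplier identity. Set $\Box:=\partial_t^2-\Delta$,
$f(u):=|u|^{p-1}u$, $F(u):=|u|^{p+1}/(p+1)$ and
\[
 \mk{\phi}{u}:=\phi_tu_t-\nabla\phi\cdot\nabla u,\qquad
 \cL:=\frac12\mk{u}{u}+F(u).
\]
For a vector field $Z=\sum_{j=0}^NZ^j\partial_j=Z^0\partial_t+Z'\cdot\nabla$ and
a function $\omega$, define
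\[
 I[Z,\omega]:=\sum_{j=0}^N\mk{Z^j}{u}\,\partial_ju-\cL\dv Z
 +\omega\left(\mk{u}{u}+|u|^{p+1}\right),
\]
where $\dv Z$ is the space-time divergence.

\begin{lemma}\label{lem:id}
Let $u$ be a solution in $\cO$. Then
$\zeta u\in C(\R;H^1_0(\Omega))\cap C^1(\R;L^2(\Omega))$ for all
$\zeta\in C_0^\infty(\cO)$. Moreover,
$\partial_\nu u\in L^2_\loc(\Sigma\cap\cO)$ and
\begin{equation}\label{eq:green}
 \Box u-f(u)=\partial_\nu u\,dSdt\quad\mbox{ in }\cD'(\cO).
\end{equation}
For all smooth $Z$ and $\omega$ with compact support in $\cO$,
\begin{equation}\label{eq:id}
 \iint\left(I[Z,\omega]+u\mk{\omega}{u}\right)dxdt
 +\frac12\iint_\Sigma(Z'\cdot\nu)|\partial_\nu u|^2\,dSdt=0.
\end{equation}
If $\Omega=\R^N$, the same holds without the boundary terms.
\end{lemma}

\begin{proof}
We use the Rellich identity in Lipschitz domains. If $v\in H^1_0(\Omega)$ has
bounded support and $\Delta v\in L^2(\Omega)$, then
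$\partial_\nu v\in L^2(\partial\Omega)$, Green's formula holds, and
\[
 \int_\Omega\Big((V\cdot\nabla v)\Delta v
 +\sum_{i,j}\partial_iV^j\partial_iv\,\partial_jv
 -\frac12|\nabla v|^2\dv V\Big)dx
 =\frac12\int_{\partial\Omega}(V\cdot\nu)|\partial_\nu v|^2dS
\]
for every smooth field $V$. See \cite[Chapter 5]{Ne12} and \cite{JK81,Ve84}.
(In a bounded Lipschitz subdomain, $v$ is the sum of a function in $H^2(\R^N)$
and a harmonic function with $H^1$ boundary values, whose gradient has a square
integrable nontangential maximal function.)

Let $v:=\zeta u$, so that $\Box v\in L^2(\Omega\times\R)$, and let $v_\eps$ be
its mollification in $t$. The Rellich identity applies to $v_\eps(\cdot,t)$.
Together with integration by parts in $t$, it gives
\[
\begin{aligned}
 &\iint_{\Omega\times\R}\Big(Zv_\eps\,\Box v_\eps
 +\sum_j\mk{Z^j}{v_\eps}\partial_jv_\eps
 -\frac12\mk{v_\eps}{v_\eps}\dv Z\Big)\\
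 &\qquad=-\frac12\iint_\Sigma(Z'\cdot\nu)|\partial_\nu v_\eps|^2 .
\end{aligned}
\]
This identity with $Z=\partial_N$, applied to $v_\eps-v_{\eps'}$, shows by
\eqref{eq:graph} that $\partial_\nu v_\eps$ converges in $L^2(\Sigma)$. The
linear energy estimate for $v_\eps-v_{\eps'}$ gives the continuity in time.
Green's formula yields \eqref{eq:green} in the limit. Now take $\zeta=1$ near
the support of $Z$ and let $\eps\to0$. Since $f(u)Zu=Z(F(u))$ with
$F(u)\in W^{1,1}_\loc$, we obtain \eqref{eq:id} for $\omega=0$. The terms
containing $\omega$ come from testing the equation with $\omega u$.
\end{proof}

With $Z=\phi\,\partial_t$, $\omega=0$ and $e:=|\partial u|^2/2-F(u)$, the lemma
gives the local energy identity
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\int\phi\,e\,dx=\int\left(\phi_te-u_t\nabla u\cdot\nabla\phi\right)dx.
\end{equation}
The main step toward Proposition \ref{pro:rate} is a space-time estimate. We
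write $P:=|\partial u|^2+|u|^{p+1}$.

\begin{lemma}\label{lem:st}
Let $1<R_1<R$. Then there exists $C>0$ such that, for $0<\tau\leq2$,
\[
 \tau^{2\alpha}\int_\tau^{2\tau}\int_{B_{R_1t}}P\,dxdt
 +\tau^{\kappa}\int_\tau^{2\tau}\int_{\partial\Omega\cap B_{R_1t}}
 |\partial_\nu u|^2\,dSdt\leq C.
\]
\end{lemma}

\begin{proof}
Put $\lambda:=R^{-2}$, $\gamma:=(1-\lambda)/8$ and
\[
 Q:=t^2-\lambda|x|^2,\qquad \theta:=\frac{Q}{t^2},\qquad
 X:=t\partial_t+\lambda x\cdot\nabla .
\]
For $r>0$, we define a smooth function in $\{t>0\}$ by
\[
 \phi:=t^{-4\gamma}Q^{\alpha+\gamma}
 \exp\left(-\frac{\gamma}{\theta}-\frac{r^2}{Q-r^2}\right)
 \quad\mbox{ if }Q>r^2,
\]
and $\phi:=0$ otherwise. All constants below are independent of $r$. On
$\{Q>r^2\}$ we have $0<\theta\leq1$, and we set
\[
 d:=\frac{r^2Q}{(Q-r^2)^2},\qquad
 \Lambda:=\frac1\theta\left(\alpha+\gamma+\frac\gamma\theta+d\right)
 \geq\frac{\gamma}{\theta^2}.
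\]
Differentiation gives
\begin{equation}\label{eq:dphi}
 \frac{\partial\phi}{\phi}=\Lambda\frac{\partial Q}{t^2}
 -\left(4\gamma+\frac{2\gamma}{\theta}\right)\frac{\partial t}{t}.
\end{equation}
Writing $s:=r^2/(Q-r^2)$, we have $d=s(1+s)$ and
$\partial d=-(1+2s)d\,\partial Q/Q$. Also $t|\partial\theta|\leq C$ and
$(1+d)/\theta\leq C\Lambda$. Therefore, for every $j\geq0$,
\begin{equation}\label{eq:weights}
 t|\partial\phi|\leq C\Lambda\phi,\qquad
 t|\partial d|+t|\partial\Lambda|\leq C\Lambda^2,\qquad
 \Lambda^j\phi\leq C_jt^{2\alpha-2\gamma}.
\end{equation}

We claim that, for a small $\eps_0>0$, the choice
\[
 \omega:=\frac12\dv(\phi X)-\lambda\phi-\eps_0\Lambda\phi
\]
makes $I[\phi X,\omega]$ coercive. Let $v:=Xu/t$. Since $\mk{Q}{u}=2Xu$ and
$1-\lambda=8\gamma$, it follows from \eqref{eq:dphi} that
\[
\begin{aligned}
 \frac{I[\phi X,\omega]}{\phi}
 &=8\gamma u_t^2+2\Lambda v^2
 -\left(4\gamma+\frac{2\gamma}{\theta}\right)vu_t
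 +\frac{W}{m}|u|^{p+1}\\
 &\quad-\eps_0\Lambda\left(\mk{u}{u}+|u|^{p+1}\right),
\end{aligned}
\]
where $W:=\dv(\phi X)/\phi-\lambda m$. By $XQ=2t^2(\theta+8\gamma(1-\theta))$
and $\dv X=1+\lambda N$, we find
\[
 W=8\gamma\kappa-2\gamma+2d+16\gamma(1-\theta)\Lambda .
\]
Since $\kappa\geq1$, we see that $c\Lambda\leq W\leq C\Lambda$, by considering
$\theta\leq1/2$ and $\theta\geq1/2$ separately. The cross term satisfies
\[
 \left(4\gamma+\frac{2\gamma}{\theta}\right)|vu_t|
 \leq\frac{6\gamma}{\theta}|vu_t|
 \leq6\gamma u_t^2+\frac32\Lambda v^2 .
\]
Furthermore, $u_t=v-\lambda(x/t)\cdot\nabla u$ and
$|\lambda x/t|\leq\sqrt\lambda$, so that
$u_t^2\leq Cv^2+(1+\lambda)|\nabla u|^2/2$. Hence
$v^2/2-\eps_0\mk{u}{u}\geq c|\partial u|^2$ for small $\eps_0$. This proves the
claim in the form $I[\phi X,\omega]\geq 2c_1\Lambda\phi P$ with some $c_1>0$.

Next we shift the center of the multiplier by setting
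\[
 Z:=\phi\,(X-\eps_1t\,\partial_N).
\]
By \eqref{eq:weights}, this changes $I$ by at most $C\eps_1\Lambda\phi P$. We
fix $\eps_1>0$ so that $I[Z,\omega]\geq c_1\Lambda\phi P$. By \eqref{eq:geom}
and \eqref{eq:graph}, there exists $0<t_1<1$ such that
\[
 Z'\cdot\nu=\phi\,(\lambda x\cdot\nu-\eps_1t\nu_N)\geq\frac{c_0\eps_1}{2}t\phi
 \quad\mbox{ a.e. on }\Sigma\cap\{t\leq2t_1\}.
\]

As for the lower order term, \eqref{eq:weights} and the formula for $W$ give
$t|\partial\omega|\leq C\Lambda^2\phi$. The Young inequality with the exponents
$2$, $p+1$ and $m$ then yields
\[
 |u\mk{\omega}{u}|\leq\frac{c_1}{2}\Lambda\phi P+C\Lambda^{m+1}\phi\,t^{-m}.
\]
The last term vanishes unless $t>r$ and $|x|<Rt$. By \eqref{eq:weights} and
$2\alpha-m+N=-1$, its integral is at most
$C\int_r^\infty t^{-1-2\gamma}dt=Cr^{-2\gamma}$.

Let $\eta(t)\geq0$ be a cut-off function equal to $1$ for $t\leq t_1$ and to $0$
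for $t\geq2t_1$. We apply \eqref{eq:id} to $\eta Z$ and $\eta\omega$. The terms
containing $\eta'$ are bounded independently of $r$, by \eqref{eq:weights}. Thus
\[
 \iint_{t<t_1}\phi P\,dxdt+\iint_{\Sigma\cap\{t<t_1\}}t\phi\,|\partial_\nu u|^2dSdt
 \leq C+Cr^{-2\gamma}.
\]
For $\tau\leq t_1/2$, we choose $r^2=(1-\lambda R_1^2)\tau^2/2$. If
$\tau\leq t\leq2\tau$ and $|x|\leq R_1t$, then $Q\geq2r^2$ and
$\phi\geq c\tau^{2\alpha-2\gamma}$. This gives the desired estimate. For
$t_1/2\leq\tau\leq2$, it follows from Lemma \ref{lem:id}.
\end{proof}

It remains to pass to a fixed time.

\begin{proof}[Proof of Proposition \ref{pro:rate}]
The estimate \eqref{eq:flux} is contained in Lemma \ref{lem:st}. For
\eqref{eq:rate}, let $v:=u_\tau$ be the rescaled solution. By the Poincar\'e and
Sobolev inequalities, it suffices to bound
$\|\partial v(\cdot,1)\|_{L^2(B_1)}$ independently of $\tau$. By Lemma
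\ref{lem:st}, $v$ is bounded in $H^1\cap L^{p+1}$ of the set
$\{1<t<2,\ |x|<R_1t\}$. The trace theorem gives
\begin{equation}\label{eq:trace}
 \sup_{1\leq t\leq2}\|v(\cdot,t)\|_{L^{q_0}(B_{R_1t})}\leq C,
 \qquad q_0:=\frac{2N}{N-1}.
\end{equation}

Suppose that $p<p_c$. Take $\zeta\in C_0^\infty(B_{R_1})$ with $\zeta=1$ in
$B_1$. By \eqref{eq:energy}, the localized energy
$\int\zeta^2(|\partial v|^2/2-F(v))dx$ is bounded in $W^{1,1}(1,2)$, and hence
at $t=1$. Define $s$ by $(p-1)/q_0+2/s=1$. Since $(p-1)/q_0<2/N$, the exponent
$s>2$ is Sobolev subcritical. So, at $t=1$ and for every $\eps>0$,
\[
 \int\zeta^2|v|^{p+1}dx\leq\|v\|_{L^{q_0}(B_{R_1})}^{p-1}\|\zeta v\|_{L^s}^2
 \leq\eps\|\zeta\nabla v\|_{L^2}^2+C_\eps .
\]
Taking $\eps$ small, we obtain the bound.

Suppose that $p=p_c$ and $N\in\{2,3\}$. Let
$n(t):=\|\partial v(\cdot,t)\|_{L^2(B_t)}$. We have
$\|f(v(\cdot,t))\|_{L^2(B_t)}\leq Cn(t)^3$ for $1\leq t\leq2$. For $N=3$ this is
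the Sobolev inequality. For $N=2$ it follows from
$\|v\|_{L^{10}}^5\leq C\|v\|_{L^4}^2\|v\|_{H^1}^3$ and \eqref{eq:trace}. The
linear energy inequality in the light cone now gives
\[
 n(t)\leq n(t')+C\int_t^{t'}n(s)^3ds\quad\mbox{ for }1\leq t\leq t'\leq2.
\]
Since $\int_1^2n^2dt\leq C$, we can choose $t'$ with $n(t')\leq C$. The Gronwall
inequality then shows that $n(1)\leq C$.
\end{proof}

\section{Vanishing of a blow-up limit}\label{sec:zero}
Let $\cK:=\{(x,t);\,|x|<t\}$ be the open light cone. In this section we prove
the following.

\begin{proposition}\label{pro:zero}
There exists a sequence $r_j\to0$ such that $u_{r_j}\to0$ in $L^2_\loc(\cK)$.
\end{proposition}

The next two lemmas will be used both for $u$ and for a blow-up limit of $u$.
Accordingly, $v$ denotes either $u$, or a solution in $\cK$ for $\Omega=\R^N$
which satisfies \eqref{eq:rate} for all $\tau>0$. In the second case all
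boundary terms are absent. The expressions $I$ and $\cL$ now refer to $v$, and
\[
 \widehat P:=|\partial v|^2+|v|^{p+1}+\frac{v^2}{t^2}.
\]

We introduce a mean over logarithmic time. Let $\chi$ be a smooth nonincreasing
function with $\chi(t)=1$ for $t\leq1$ and $\chi(t)=0$ for $t\geq2$, and let
$\eta_L(t):=\chi(t)-\chi(e^Lt)$. We fix a free ultrafilter on the positive
integers $L$ and denote by $\LIM$ the limit along it. For $|G|\leq C\widehat P$
and $|G'|\leq C|\partial_\nu v|^2$, set
\[
\begin{aligned}
 \cM[G]&:=\LIM_{L}\frac1L\iint_\cK\eta_L\,t^{2\alpha}G\,dxdt,\\
 \cM_\Sigma[G']&:=\LIM_{L}\frac1L\iint_{\Sigma\cap\cK}\eta_L\,t^{\kappa}G'\,dSdt .
\end{aligned}
\]
By \eqref{eq:rate} and \eqref{eq:flux}, each dyadic interval of time contributes
a bounded amount to these integrals. So the means are finite, linear and
positive. Since $\eta_L'$ is supported in two dyadic intervals, the terms in
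which a derivative falls on $\eta_L$ are bounded in $L$ in all the identities
below. They disappear in the mean, and we omit them. We also note that if
$G,G'\geq0$ have mean zero, then for every $k\geq2$ there are arbitrarily small
$r>0$ such that
\begin{equation}\label{eq:select}
 \iint_{\cK\cap\{r/k<t<kr\}}t^{2\alpha}G\,dxdt
 +\iint_{\Sigma\cap\cK\cap\{r/k<t<kr\}}t^\kappa G'\,dSdt<\frac1k .
\end{equation}
Indeed, otherwise $\cM[G]+\cM_\Sigma[G']\geq1/(2k\log k)$.

Let $y:=x/t$ and $\xi:=1-|y|^2$. Take a smooth nondecreasing function $\beta$
with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For
$\eps=2^{-i}$, $i\geq2$, we define
\[
 h=h_\eps(\xi):=\xi^\alpha\beta(\xi/\eps),\qquad
 g:=\xi h'-\alpha h=\eps^{-1}\xi^{\alpha+1}\beta'(\xi/\eps).
\]
The function $g$ vanishes outside the layer $A_\eps:=\{\eps<\xi<2\eps\}$, and
\begin{equation}\label{eq:hg}
 0\leq h'\leq\frac C\eps,\qquad 0\leq g\leq\min\{C,2\eps h'\}
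\end{equation}
with $C$ independent of $\eps$. The layers are disjoint, so that
\[
 \cE_\eps:=\cM[\widehat P\,\mathbf 1_{A_\eps}]\to0\quad\mbox{ as }\eps\to0.
\]
The generators of the dilations and of the Lorentz boosts in the direction $x_N$
are
\[
 S:=t\partial_t+x\cdot\nabla,\qquad Y:=x_N\partial_t+t\partial_N .
\]
We put $\sigma:=(Sv+av)/t$ and $\cR:=h'\sigma-gv_t$. From
$\mk{\xi}{v}=2t^{-2}Sv-2t^{-1}\xi v_t$, $S\xi=0$ and $Y\xi=-2y_N\xi$, it follows
that
\begin{equation}\label{eq:dh}
\begin{gathered}
 \mk{(t^{2\alpha}h)}{v}=2t^{2\alpha-1}\left(\cR-\frac{ah'v}{t}\right),\\
 S(t^{2\alpha}h)=2\alpha t^{2\alpha}h,\qquad
 Y(t^{2\alpha}h)=-2y_Nt^{2\alpha}g .
\end{gathered}
\end{equation}
We start with the dilation identity.

\begin{lemma}\label{lem:dil}
There exists $C>0$ independent of $\eps$ such that
\[
 \cM[h'\sigma^2]\leq C\eps\,\cE_\eps,\qquad \cM[\cR^2]\leq C\cE_\eps .
\]
\end{lemma}

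\begin{proof}
We apply \eqref{eq:id} with $Z=\phi S$ and $\omega=a\phi$, where
$\phi=\eta_Lt^{2\alpha}h$. Up to the omitted terms,
$\dv Z=(N+1+2\alpha)\phi=m\phi$. Since
$(1+a)\mk{v}{v}+a|v|^{p+1}=m\cL$, the interior integrand reduces to
\[
 (Sv+av)\mk{\phi}{v}
 =2\eta_Lt^{2\alpha}\left(h'\sigma^2-g\sigma v_t-\frac{ah'\sigma v}{t}\right).
\]
The last term has mean zero, because $2\alpha+N-1=2a$ gives
\[
 2t^{2\alpha-1}h'\sigma v=\dv\left(t^{2\alpha-2}h'v^2S\right).
\]
On $\Sigma\cap\cK$ we have $x\cdot\nu\geq-o(t)$ as $t\to0$, by \eqref{eq:geom}.
Together with \eqref{eq:flux}, this shows that the boundary term in
\eqref{eq:id} has nonnegative mean. Therefore
$\cM[h'\sigma^2]\leq\cM[g\sigma v_t]$. By \eqref{eq:hg}, we have
$g^2\leq C\eps h'\mathbf 1_{A_\eps}$, and the Schwarz inequality gives the first
estimate. The second follows from the first and \eqref{eq:hg}.
\end{proof}

The Lorentz identity takes the following form.

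\begin{lemma}\label{lem:boost}
Let $\psi=\psi(y_N)$ be smooth on $[-1,1]$. Then, as $\eps\to0$,
\[
\begin{aligned}
 &\cM\left[h\left(Yv\mk{\psi}{v}+\frac v2\mk{(Y\psi)}{v}
 +\frac{Y\psi}{m}|v|^{p+1}\right)\right]\\
 &\qquad=\frac12\cM_\Sigma\left[h\psi|\nu_N||\partial_\nu v|^2\right]+o(1).
\end{aligned}
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:id} with $Z=\eta_Lt^{2\alpha}h\psi Y$ and
$\omega=\eta_Lt^{2\alpha}h(Y\psi)/2$. The boundary term gives the right-hand
side, since $Y'\cdot\nu=-t|\nu_N|$. Note that $\dv Y=0$ and
$\sum_j\mk{Y^j}{v}\partial_jv=0$. By \eqref{eq:dh}, the interior integrand
divided by $\eta_Lt^{2\alpha}$ is the expression in the first mean plus
\[
 \frac{2\psi Yv+vY\psi}{t}\,\cR+2y_Ng\psi\cL-\frac{ah'}{t^2}Y(\psi v^2).
\]
The mean of the first term is $O(\cE_\eps^{1/2})$ by Lemma \ref{lem:dil}, and
that of the second is $O(\cE_\eps)$. For the third term we use
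\[
 Y(t^{2\alpha-2}h')=-2y_Nt^{2\alpha-2}g'(\xi),\qquad
 g'(\xi)=-\frac{x\cdot\nabla(g(\xi))}{2|y|^2}.
\]
We integrate by parts first along $Y$ and then in $x$, noting that
$|y|^2\geq1/2$ on $A_\eps$. This gives
\[
 \left|\cM\left[\frac{h'}{t^2}Y(\psi v^2)\right]\right|
 \leq C\cM\left[g\left(\frac{v^2}{t^2}+\frac{|v||\nabla v|}{t}\right)\right]
 \leq C\cE_\eps .\qedhere
\]
\end{proof}

For $\psi=1$, the left-hand side in Lemma \ref{lem:boost} vanishes. This allows
us to remove the boundary in a suitable limit.

\begin{lemma}\label{lem:limit}
There exist $r_j\to0$ and $U$ such that $u_{r_j}\to U$ in $L^2_\loc(\cK)$, the
function $U$ satisfies \eqref{eq:rate} for all $\tau>0$, and
\begin{equation}\label{eq:U}
 \Box U=f(U)\ \mbox{ in }\cD'(\cK),\qquad
 U=0\ \mbox{ in }\cK\cap\{x_N<-M|x'|\}.
\end{equation}
If $p<p_c$, then in addition $SU+aU=0$.
\end{lemma}

\begin{proof}
Let $v=u$ and $k\geq2$. If $2\eps<1/k$, then $h=\xi^\alpha$ on $\{\xi>1/k\}$.
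Letting $\eps\to0$ in Lemma \ref{lem:boost} with $\psi=1$ and in Lemma
\ref{lem:dil}, we obtain
\[
 \cM_\Sigma\left[|\partial_\nu u|^2\mathbf 1_{\{\xi>1/k\}}\right]=0,\qquad
 \cM\left[\alpha\sigma^2\mathbf 1_{\{\xi>1/k\}}\right]=0.
\]
The integrals in \eqref{eq:select} are scale invariant. Hence there are
$r_j\to0$ such that, on every compact subset of $\cK$, the $L^2$ norm of
$\partial_\nu u_{r_j}$ on the rescaled boundary and the $L^2$ norm of
$\alpha(Su_{r_j}+au_{r_j})$ tend to zero.

By \eqref{eq:rate}, a subsequence converges to some $U$ weakly in
$H^1_\loc(\cK)$ and strongly in $L^2_\loc(\cK)\cap L^p_\loc(\cK)$, and $U$
inherits \eqref{eq:rate}. The rescaled boundaries are $M$-Lipschitz graphs, so
their areas are locally bounded. We can therefore pass to the limit in
\eqref{eq:green}, where the right-hand side tends to zero. The remaining
assertions follow from \eqref{eq:graph} and the choice of $r_j$.
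\end{proof}

The next two lemmas concern the conformal case, where $\alpha=0$ and $\kappa=1$.

\begin{lemma}\label{lem:bdd}
Let $p=p_c$ and $N\in\{2,3\}$. Then $|U|\leq Ct^{-a}$ in $\cK$.
\end{lemma}

\begin{proof}
By \eqref{eq:rate} and the Sobolev inequality, $f(U)$ is locally bounded in time
with values in $L^2(B_t)$. In $\cK\cap\{t<t_*\}$, we can therefore write $U$ as
the sum of a Duhamel integral and the free wave $U^*$ having the same data as
$U$ on $B_{t_*}\times\{t_*\}$. The energy inequality gives
$\|\partial U^*(\cdot,t)\|_{L^2(B_t)}\leq Ct_*^{-1/2}$. Integrating along the
rays $x=ty$, we get
\[
 \|U^*(t\,\cdot,t)\|_{L^2(B_1)}
 \leq Ct_*^{-a}+Ct_*^{-1/2}\int_t^{t_*}s^{-N/2}ds\to0
 \quad\mbox{ as }t_*\to\infty .
\]
Hence, almost everywhere in $\cK$,
\[
 |U(x,t)|\leq\int_0^\infty\left(E_\varrho*|U(\cdot,t+\varrho)|^p\right)(x)\,d\varrho,
\]
where $E_\varrho\geq0$ is the fundamental solution at time $\varrho$. By
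scaling, it suffices to bound the right-hand side for $t=1$ and $|x|<1$. Note
that $B_\varrho(x)\subset B_{1+\varrho}$.

For $N=3$, we have $E_\varrho=(4\pi\varrho)^{-1}dS|_{\partial B_\varrho}$. The
scale invariant trace inequality and \eqref{eq:rate} give, at time $1+\varrho$,
\[
 \|U\|_{L^4(\partial B_\varrho(x))}
 \leq C\left(\|\nabla U\|_{L^2(B_\varrho(x))}+\|U\|_{L^6(B_\varrho(x))}\right)
 \leq C(1+\varrho)^{-1/2}.
\]
So the integrand is at most $C\varrho^{-1/2}(1+\varrho)^{-3/2}$. For $N=2$, we
have $E_\varrho=(2\pi)^{-1}(\varrho^2-|x|^2)_+^{-1/2}$ and
$\|E_\varrho\|_{L^{4/3}}=C\varrho^{1/2}$. By \eqref{eq:rate} and the Sobolev
inequality, $\|U(\cdot,t)\|_{L^{20}(B_t)}^5\leq Ct^{-2}$. So the integrand is at
most $C\varrho^{1/2}(1+\varrho)^{-2}$. Both bounds are integrable on
$(0,\infty)$.
\end{proof}

We now apply Lemma \ref{lem:boost} a second time, with $v=U$.

\begin{lemma}\label{lem:convex}
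Let $p=p_c$ and $N\in\{2,3\}$. Then, for every $k\geq2$,
\[
 \cM\left[t^{-2}U^2\,\mathbf 1_{\{\xi>1/k\}}\right]=0 .
\]
\end{lemma}

\begin{proof}
The functions $h_\eps$ increase as $\eps\to0$. Hence
$\cM_0[G]:=\lim_{\eps\to0}\cM[h_\eps G]$ exists for $|G|\leq C\widehat P$ and
defines a positive linear functional. Let
\[
 z:=\operatorname{artanh}y_N,\qquad \ell^2:=t^2-x_N^2 .
\]
Then $Yz=1$, $Y\ell=0$ and $\mk{z}{U}=-YU/\ell^2$. Take
$\varphi\in C_0^\infty(\R)$ with $\varphi\geq0$, and define for $s\in\R$
\[
\begin{gathered}
 H(s):=\cM_0\left[\varphi\frac{U^2}{\ell^2}\right],\qquad
 H_1(s):=\cM_0\left[\varphi\frac{(YU)^2}{\ell^2}\right],\\
 H_2(s):=\cM_0\left[\varphi|U|^{p+1}\right].
\end{gathered}
\]
Here and below, $\varphi$ and $\varphi'$ are evaluated at $z-s$. On their
supports $\ell$ is comparable to $t$, locally uniformly in $s$. Thus $H$ is
smooth and may be differentiated under $\cM_0$.

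By \eqref{eq:dh}, we have $|Yh_\eps|\leq C\mathbf 1_{A_\eps}$. An integration by
parts therefore shows that $\cM_0[Y(\varphi U^2/\ell^2)]=0$. Consequently,
\[
 H'=2\cM_0\left[\varphi\frac{U\,YU}{\ell^2}\right],\qquad
 H''=-2\cM_0\left[\varphi'\frac{U\,YU}{\ell^2}\right].
\]
The function $\psi:=\int_{-\infty}^{z-s}\varphi$ is smooth in $y_N\in[-1,1]$,
and $Y\psi=\varphi$. For this $\psi$, Lemma \ref{lem:boost} reads
\[
 -H_1+\frac14H''+\frac1mH_2=0 .
\]
The Schwarz inequality gives $(H')^2\leq4HH_1$. By Lemma \ref{lem:bdd},
$|U|^{p-1}\leq Ct^{-2}\leq C\ell^{-2}$, and so $H_2\leq CH$. It follows that
\[
 HH''-(H')^2\geq-CH^2 .
\]
Thus $\log H+Cs^2/2$ is convex on each interval where $H>0$. In particular, $H$
cannot tend to zero at a finite endpoint of such an interval. So $H$ is either
everywhere positive or identically zero.

If $|y|<1$ and $y_N$ is sufficiently close to $-1$, then $y_N<-M|y'|$. By
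\eqref{eq:U}, we have $H(s)=0$ for large negative $s$. Hence $H\equiv0$. Since
$z$ is bounded on $\{\xi>1/k\}$ and $\varphi$ is arbitrary, the lemma follows.
\end{proof}

We can now treat both cases.

\begin{proof}[Proof of Proposition \ref{pro:zero}]
Let $r_j$ and $U$ be given by Lemma \ref{lem:limit}. If $p<p_c$, then
$U=t^{-a}w(x/t)$, where $w\in H^1(B_1)$ is a weak solution of
\begin{equation}\label{eq:profile}
 \dv\big(\xi^\alpha(\nabla w-(y\cdot\nabla w)y)\big)
 =\xi^\alpha\big(a(a+1)w-|w|^{p-1}w\big)\quad\mbox{ in }B_1 .
\end{equation}
The equation is elliptic in $B_1$ with smooth coefficients, and $p$ is Sobolev
subcritical. So $w\in C^2(B_1)$. By Aronszajn's theorem \cite{Ar57}, a $C^2$
solution of a linear second order elliptic equation with smooth principal part
and locally bounded lower order coefficients vanishes in a connected open set if
it vanishes in a nonempty open subset. In view of \eqref{eq:U}, we get $w=0$.

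If $p=p_c$, then Lemma \ref{lem:convex} and \eqref{eq:select} provide
$\varrho_k\to0$ such that $U_{\varrho_k}\to0$ in $L^2_\loc(\cK)$. For each $k$,
we have $u_{r_j\varrho_k}\to U_{\varrho_k}$ in $L^2_\loc(\cK)$ as $j\to\infty$.
A diagonal sequence has the required property.
\end{proof}

\begin{remark}\label{rem:direct}
In view of Remark \ref{rem:pyramid}, we verify directly that, for $p<p_c$, the
equation \eqref{eq:profile} has no nonzero solution $w\in H^1(B_1)$ which is odd
in $y_N$. This is the class to which the estimates of \cite{MZ05g} confine the
profiles at a non-characteristic point. Put $A:=\mathrm{Id}-y\otimes y$,
$V:=e_N-y_Ny$ and
\[
\begin{aligned}
 J&:=\xi^\alpha(V\cdot\nabla w-ay_Nw)A\nabla w\\
 &\quad-\xi^\alpha\left(\frac12A\nabla w\cdot\nabla w+\frac{a^2}{2}w^2-F(w)\right)V .
\end{aligned}
\]
Using \eqref{eq:profile} and $\dv(\xi^\alpha V)=-my_N\xi^\alpha$, one computes
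that $\dv J=0$. Since $Ay=\xi y$ and $V\cdot y=\xi y_N$, we have
\[
 |J\cdot y|\leq C\xi\left(|\nabla w|^2+w^2+|w|^{p+1}\right).
\]
So the flux of $J$ through the upper half of $\partial B_\varrho$ tends to zero
along a sequence $\varrho\to1$. On $\{y_N=0\}$ we have
$J\cdot e_N=\xi^\alpha(\partial_Nw)^2/2$. The divergence theorem thus gives
$\partial_Nw=0$ there. Hence $w\mathbf 1_{\{y_N>0\}}$ also solves
\eqref{eq:profile}, and it vanishes by unique continuation.
\end{remark}

\section{Nonexistence of non-characteristic boundary points}\label{sec:end}
In this section we turn the weak convergence in Proposition \ref{pro:zero} into
decay of the rescaled energy. For $0<t\leq2$, set
\[
 w(t):=t^au(t\,\cdot,t)\in H^1(B_1),\qquad
 \cD(t):=t^\kappa\int_{B_t}|\partial u(x,t)|^2dx .
\]
The function $\cD$ is continuous by Lemma \ref{lem:id}. By the Poincar\'e
inequality and Proposition \ref{pro:rate},
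\begin{equation}\label{eq:wbd}
 \|w(t)\|_{H^1(B_1)}^2+\|t\partial_tw(t)\|_{L^2(B_1)}^2\leq C\cD(t)\leq C.
\end{equation}
We fix $q$ with $2N/(N-1)<q<2(N-1)/(N-2)$, where the upper bound is infinite for
$N=2$, and define
\[
\begin{gathered}
 {[w]}:=\|w\|_{L^{p+1}(B_1)}+\sup_{1/2\leq\varrho\leq1}\|w\|_{L^q(\partial B_\varrho)},\\
 b(t):=\sup_{t\leq t'\leq2t}[w(t')]\quad\mbox{ for }0<t\leq1 .
\end{gathered}
\]
Both exponents are subcritical, so that for some $0<s<1$,
\begin{equation}\label{eq:interp}
 [w]\leq C\|w\|_{H^s(B_1)}\leq C\|w\|_{L^2(B_1)}^{1-s}\|w\|_{H^1(B_1)}^s .
\end{equation}

\begin{lemma}\label{lem:step}
There exist $\eps_*,C_*>0$ such that, if $0<t\leq1$ and $b(t)\leq\eps_*$, then
\[
 \cD(t)\leq2^{-\kappa}\cD(2t)+C_*b(t)^{p+1}.
\]
\end{lemma}

\begin{proof}
By scaling, we may assume $t=1$. We write $b=b(1)$. For $0\leq c<1/2$, let
\[
\begin{gathered}
 E_c(t):=\int_{|x|<t-c}e(x,t)\,dx,\qquad v_c(x):=u(x,|x|+c),\\
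 D_c:=\{1-c<|x|<2-c\}.
\end{gathered}
\]
We use \eqref{eq:energy} with $\phi=\psi(t-|x|)$, where $\psi(0)=0$ and
$\psi'\in C_0^\infty(0,1/2)$ is arbitrary. By the Fubini theorem, for almost
every $c$ we have $v_c\in H^1(D_c)$ and
\[
 E_c(2)-E_c(1)=\int_{D_c}\left(\frac12|\nabla v_c|^2-F(v_c)\right)dx .
\]
The definition of $b$ gives $\|v_c\|_{L^q(D_c)}\leq Cb$. Since $(p-1)/q<2/N$ and
$q>2$, the H\"older and Sobolev inequalities yield, uniformly in $c$,
\[
 \int_{D_c}F(v_c)\,dx\leq C\|v_c\|_{L^q}^{p-1}\|v_c\|_{H^1}^2
 \leq Cb^{p-1}\left(\|\nabla v_c\|_{L^2}^2+b^2\right).
\]
If $\eps_*$ is small, we obtain $E_c(1)\leq E_c(2)+Cb^{p+1}$. We let $c\to0$.
The lemma then follows from $2E_0(2)\leq2^{-\kappa}\cD(2)$ and
$2E_0(1)\geq\cD(1)-Cb^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $r_j$ be as in Proposition \ref{pro:zero}. By \eqref{eq:wbd} and the
Arzel\`a--Ascoli theorem, $w(r_jt)\to0$ in $L^2(B_1)$ locally uniformly in
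$t>0$. By \eqref{eq:interp}, also $b(r_jt)\to0$ locally uniformly. Applying
Lemma \ref{lem:step} $k$ times and using $\cD\leq C$, we find
\[
 \limsup_{j\to\infty}\sup_{r_j\leq t\leq2r_j}\cD(t)\leq C2^{-k\kappa}.
\]
As $k$ is arbitrary, the left-hand side is zero.

Let $\cD^*(t):=\sup_{[t,2t]}\cD$. By \eqref{eq:wbd} and \eqref{eq:interp}, we
have $b(t)^2\leq C\cD^*(t)$. Since $\kappa\geq1$, Lemma \ref{lem:step} provides
$\mu>0$ such that $\cD^*(t)\leq\mu$ implies
\begin{equation}\label{eq:contract}
 \cD(t)\leq2^{-\kappa}\cD^*(t)\left(1+C\cD^*(t)^{\frac{p-1}{2}}\right)
 \leq\frac34\cD^*(t).
\end{equation}
Choose $r=r_j$ with $\cD^*(r)<\mu$. By \eqref{eq:contract} and continuity, $\cD$
cannot reach the value $\mu$ in $(0,r)$. Hence the numbers
$\mu_k:=\sup\{\cD(t);\,0<t\leq2^{1-k}r\}$, $k\geq0$, satisfy
\[
 \mu_{k+1}\leq2^{-\kappa}\mu_k\left(1+C\mu_k^{\frac{p-1}{2}}\right)\leq\frac34\mu_k .
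\]
The product $\prod_k(1+C\mu_k^{(p-1)/2})$ thus converges, and
$\mu_k\leq C2^{-k\kappa}$. We conclude that $\cD(t)\leq Ct^\kappa$, which is the
assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
For $N\geq4$ we have $N/(N-2)<p_c$, so $N$ and $p$ satisfy the assumption of
Theorem \ref{th:main}. Suppose that \eqref{eq:nonchar} holds at $x_0=0$. Then
$u$, extended by zero, is a solution in the cone $\{0<t<T(0)-\delta|x|\}$ of the
original variables. In the reversed time used above, the theorem gives
$\cD(t)\to0$. For any $\eps>0$, we can therefore find a small $t>0$ and
$t<\varrho<Rt$ such that
\[
 \varrho^\kappa\int_{B_\varrho}|\partial u(x,t)|^2dx<\eps .
\]

We rescale so that $\varrho=1$, and solve the Dirichlet problem with these data
in the light cone whose sections $B_s$, $0<s\leq1$, shrink from $B_1$. If $v$
vanishes outside the rescaled domain, then \eqref{eq:graph} and $(N-2)p\leq N$
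give
\[
 \|v\|_{L^{2p}(B_s)}\leq C\|\nabla v\|_{L^2(B_s)}\quad\mbox{ for }0<s\leq1,
\]
with $C=C(N,p,M)$. By the linear energy inequality, the Picard map is a
contraction on a small ball for the norm $\sup_s\|\partial v\|_{L^2(B_s)}$,
provided that $\eps$ is small. So the solution exists in the whole of this cone.

In the original variables, the vertex of this cone is $(0,T(0)+\varrho-t)$. The
part of its backward light cone which lies below the time $T(0)-t$ is contained
in the cone $\{t'<T(0)-\delta|x|\}$, because $\varrho<t/\delta$. Hence the
solution exists in a backward light cone over $0$ of height greater than $T(0)$.
This contradicts the definition of $T(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
By uniqueness, $u$ is odd. Odd solutions in a cone centered on the hyperplane
correspond, by restriction and odd reflection, to solutions of the Dirichlet
problem in the half-space. If a point of the hyperplane were non-characteristic,
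the preceding proof would continue the restriction of $u$, and hence $u$ itself,
to a higher light cone over that point. This is impossible.
\end{proof}

\end{document}
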